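\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Ga{\Gamma}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\cR{\mathcal{R}}
\def\one{\mathbf{1}}
\def\Sym{{\rm Sym}}
\def\Aut{{\rm Aut}}
\def\AGL{{\rm AGL}}
\def\GL{{\rm GL}}
\def\PSL{{\rm PSL}}

\title{Edge-transitive $0/1$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex polytope is edge-transitive if its isometry group has a single orbit on edges. It is Wythoffian if its vertices form an orbit of a finite reflection group. We disprove Winter's conjecture that all edge-transitive polytopes of dimension at least four are Wythoffian, and we classify the edge-transitive polytopes whose vertices are $0/1$-vectors. Up to Cartesian powers, these are the hypersimplices, half-cubes and cross-polytopes, together with two infinite families and four sporadic polytopes which are not Wythoffian. The sporadic polytopes have dimensions $7$, $11$, $23$ and $24$. We treat the vertex set as a code, and show that transitivity on edges forces a $2$-homogeneous action on coordinates.
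\end{abstract}

\maketitle

\section{Introduction}

In 1987, Gr\"unbaum and Shephard \cite{GS} studied edge-transitive planar graphs, and their work contains the list of the nine edge-transitive convex polyhedra. No such list is known in higher dimensions. G\"oring and Winter \cite{GW} proved that an edge-transitive polytope of dimension at least $4$ is vertex-transitive. They asked whether it must be \emph{arc-transitive}, that is, transitive on incident vertex--edge pairs. Winter \cite{W1} showed that such a polytope is determined by its graph, and used a theorem of Godsil \cite{Go} to classify the distance-transitive polytopes.

The examples found in dimension at least $4$ were all \emph{Wythoffian}: each is the convex hull of an orbit of a finite reflection group. Winter \cite{W2} conjectured that there are no others. We show that there are infinitely many others, and we find all of them among the $0/1$-polytopes.

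Our approach comes from the work of Liebler and Praeger \cite{LP} on codes in Johnson graphs. They showed that a primitive group which is transitive on codeword--neighbour pairs, for a code of minimum distance at least $2$, is $2$-transitive on the underlying set. This brings the classification of $2$-transitive groups to bear on a purely local hypothesis. Edge-transitivity of a $0/1$-polytope turns out to be a local hypothesis of the same kind.

\subsection{Polytopes and codes}
Let $V$ be a set of $n$ \emph{points}. We identify subsets of $V$ with vectors of $\F_2^V$ and with vertices of the cube $[0,1]^V$, and we write $a$ for $\{a\}$. Thus $x+y$ is a symmetric difference, while $y-x$ always denotes a vector of $\R^V$.

A \emph{code} is a subset $\Ga\subseteq\F_2^V$ with at least two elements. Its convex hull is $P(\Ga)$, and a \emph{$0/1$-polytope} is a polytope similar to some $P(\Ga)$. The stabiliser of $\Ga$ in the group $\F_2^V\rtimes\Sym(V)$ of the cube is denoted $\Aut(\Ga)$. Codes in one orbit of the group of the cube are \emph{equivalent}. The code of all $r$-subsets gives a \emph{hypersimplex} (a regular simplex if $r=1$), and the code of all even subsets gives a \emph{half-cube}.

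We call $\Ga$ an \emph{exchange code} if the ends of each edge of $P(\Ga)$ are at Hamming distance $2$. For $x\in\Ga$, the \emph{exchange graph} $\Phi_x$ has vertex set $V$, with distinct points $a,b$ adjacent when $x+a+b\in\Ga$. We say that $\Ga$ is \emph{connected} if every $\Phi_x$ is connected.

\subsection{Results and questions}
The counterexamples are constructed in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:ex}
The polytopes in Table~{\rm\ref{tbl}} are arc-transitive, and none of them is Wythoffian.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{llcll}\hline
Dimension & Source & Valency & Group on $V$ & Example\\ \hline
$7$ & $S(3,4,8)$ & $12$ & $\AGL(3,2)$ & \ref{ex:st}\\
$11$ & $S(5,6,12)$ & $30$ & ${\rm M}_{12}$ & \ref{ex:st}\\
$23$ & $S(5,8,24)$ & $90$ & ${\rm M}_{24}$ & \ref{ex:st}\\
$24$ & Golay code & $240$ & ${\rm M}_{24}$ & \ref{ex:perf}\\
$n=2^m$, $m\geq3$ & Hamming code & $n(n-2)/2$ & $\AGL(m,2)$ & \ref{ex:perf}\\
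$n=2^m$, $m\geq5$ odd & symmetric forms & $n(n-2)/4$ & $\AGL(m,2)$ & \ref{ex:form}\\ \hline
\end{tabular}
\medskip
\caption{Edge-transitive polytopes which are not Wythoffian.}\label{tbl}
\end{table}

The next result, proved in Section~\ref{sec:red}, plays the role of \cite[Theorem 1.2]{LP}. A permutation group is \emph{$t$-homogeneous} if it is transitive on $t$-subsets.

\begin{theorem}\label{thm:red}
An edge-transitive $0/1$-polytope is similar to a Cartesian power of a regular simplex, of a regular cross-polytope, or of $P(\Ga)$ for a connected exchange code $\Ga$ with $n\geq5$. In the last case $\Aut(\Ga)$ is transitive on the edges of $P(\Ga)$ and is $2$-homogeneous on $V$.
\end{theorem}

Sections~\ref{sec:bip} and~\ref{sec:nonbip} determine the codes in the last case, and so give our main result. It depends on the classification of the finite simple groups, through the facts quoted in Subsection~\ref{sub:org}.

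\begin{theorem}\label{thm:main}
A $0/1$-polytope is edge-transitive if and only if it is similar to a Cartesian power of a hypersimplex, a half-cube, a regular cross-polytope, or a polytope in Table~{\rm\ref{tbl}}. In particular, every edge-transitive $0/1$-polytope is arc-transitive.
\end{theorem}

The last assertion answers the question of G\"oring and Winter for $0/1$-polytopes. For arbitrary polytopes we leave open both their question and the following one.

\begin{problem}
Which edge-transitive polytopes of dimension at least $4$ are neither Wythoffian nor $0/1$-polytopes?
\end{problem}

\subsection{Remarks on earlier work}
(a)\quad Exchange codes are the even delta-matroids of Bouchet \cite{Bo}, and those of constant weight are the sets of bases of matroids; see \cite{GGMS,BGW}. Lemmas~\ref{lem:basic} and~\ref{lem:part} are standard properties of circuits in that theory, and we prove them in the form we need. The matroids of Example~\ref{ex:st} are classical. Matroids with a basis-transitive group were classified by Li \cite{Li}. We do not use that result, since a symmetry of the polytope need not be an automorphism of the matroid.

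\medskip\noindent
(b)\quad The exchange graph of Example~\ref{ex:form} appears, in other coordinates, in work of Danielsen, Parker, Riera and Knudsen \cite{DPRK}. They showed that pivoting on an edge preserves its isomorphism type. The passage from a graph to a delta-matroid by principal minors is due to Bouchet \cite{Bo2}.

\medskip\noindent
(c)\quad Lemma~\ref{lem:proj} is the usual linear algebra behind Bose's inequality for resolvable designs. The trace argument in Lemma~\ref{lem:taylor} is the familiar one for polarities of symmetric designs.

\section{Preliminaries and examples}\label{sec:prelim}

\subsection{Exchange codes and their neighbours}
If $x,w$ are vertices of a polytope, then $w-x$ is a non-negative combination of the edge vectors at $x$. In $P(\Ga)$ no cancellation occurs in such a combination, because each coordinate of $x$ can move in only one direction.

Let $\Ga$ be an exchange code. Its codewords all have the same parity. Hence two codewords at distance $2$ are the only ones on a square face of the cube, and they span an edge of $P(\Ga)$. Let $\Ga_1$ be the set of \emph{neighbours} of $\Ga$, that is, of vectors at Hamming distance $1$ from a codeword. For $z\in\Ga_1$ put
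\[
S(z)=\{v\in V\mid z+v\in\Ga\}.
\]
The closed neighbourhood of a point $a$ in $\Phi_x$ is then $N_x[a]=S(x+a)$.

\begin{lemma}\label{lem:basic}
Let $\Ga$ be an exchange code and let $z,z'\in\Ga_1$.
\begin{enumerate}
\item[(a)] If $z'$ agrees with $z$ on $S(z)$, then $S(z')=S(z)$.
\item[(b)] If $x$ and $y=x+a+i$ are distinct codewords, then $N_y[a]=N_x[i]$ and $N_y[i]=N_x[a]$. Also $N_y[v]=N_x[v]$ for $v\notin N_x[a]\cup N_x[i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a\in S(z)$ and $x=z+a$. Since there is no cancellation, a codeword which differs from $x$ at $a$ also differs from $x$ at another point of $N_x[a]=S(z)$. So no codeword agrees with $z$ on $S(z)$. If $v\in S(z')\setminus S(z)$, then $z'+v$ would be such a codeword. Thus $S(z')\subseteq S(z)$, and (a) follows on interchanging $z$ and $z'$.

For (b), note that $y+a=x+i$ and $y+i=x+a$, and apply (a) to $x+v$ and $y+v$.
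\end{proof}

For a partition $\pi$, we write $\pi(a)$ for the class containing $a$.

\begin{lemma}\label{lem:part}
Let $z\in\Ga_1$, $S=S(z)$ and $b\in V\setminus S$. There are a partition $\pi_b$ of $S$ and a set $K_b\subseteq V\setminus S$ such that
\[
N_{z+a}[b]=(S\setminus\pi_b(a))\cup K_b\qquad\text{for all }a\in S.
\]
If all these sets have size $|S|$, then each class of $\pi_b$ has size $s_b:=|K_b|$. In that case $a$ and $b$ have $|S|-s_b$ common neighbours in $\Phi_{z+a}$, and this number is either $0$ or at least $|S|/2$.
\end{lemma}

\begin{proof}
Put $\pi_b(a)=S\setminus S(z+a+b)$. This set contains $a$, since $z+b\notin\Ga$. If $i\in\pi_b(a)$, then $S(z+i+b)=S(z+a+b)$ by Lemma~\ref{lem:basic}(a). So the sets $\pi_b(a)$ partition $S$.

If $j\in S(z+a+b)\setminus S$, then $z+b+j$ lies in $\Ga_1$ and agrees with $z$ on $S$. Hence $S(z+b+j)=S$, that is, $j\in S(z+i+b)$ for all $i\in S$. Thus $K_b=S(z+a+b)\setminus S$ does not depend on $a$. The other assertions follow by counting, as $s_b$ divides $|S|$.
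\end{proof}

Suppose that all classes of a partition $\pi_b$ of $S$ have size $s_b$. On the space of real functions on $S$ with sum zero, let $Q_b$ be the orthogonal projection onto the functions constant on each class. Its rank is $|S|/s_b-1$.

\begin{lemma}\label{lem:proj}
Suppose that a family of such partitions $\pi_b$ is given real weights $\omega_b$, and that the partitions separating any two distinct points of $S$ have total weight $\omega$. Then $\sum_b\omega_bs_bQ_b=\omega I$.
\end{lemma}

\begin{proof}
Let $E_b$ be the $0/1$-matrix of the equivalence relation $\pi_b$, and $J$ the all-one matrix. Then $\sum\omega_bE_b=\omega I+(\sum\omega_b-\omega)J$. On functions with sum zero, $E_b$ acts as $s_bQ_b$ and $J$ acts as zero.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $\Ga$ be an exchange code and let $x\in\Ga$, with $\Phi_x$ connected. Let $W$ be the group generated by the reflections in the perpendicular bisectors of the edges of $P(\Ga)$ at $x$.
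\begin{enumerate}
\item[(a)] If $\Phi_x$ is bipartite then, after translating $\Ga$ so that $x$ is a bipart, all codewords have the same size and $W=\Sym(V)$.
\item[(b)] Otherwise $W$ is the Weyl group of type $D_n$, generated by $\Sym(V)$ and the translations by even subsets.
\end{enumerate}
In particular, if $P(\Ga)$ is Wythoffian, then it is a hypersimplex or a half-cube.
\end{lemma}

\begin{proof}
The reflection interchanging $x$ and $x+a+b$ swaps the coordinates $a$ and $b$. It also complements them if $x$ contains both or neither. Translate so that $x$ is a bipart of a spanning tree of $\Phi_x$. The edges of the tree give transpositions which generate $\Sym(V)$. If $\Phi_x$ is bipartite, then every edge gives a transposition and every edge vector at $x$ has coordinate sum zero, so (a) holds. Otherwise some edge gives a swap with complementation, and (b) holds.

Every edge of a Wythoffian polytope is reversed by a reflection preserving the polytope. So if $P(\Ga)$ is Wythoffian, then $\Ga$ is $W$-invariant.
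\end{proof}

\subsection{The examples}

\begin{example}\label{ex:st}
Take one of the Steiner systems $S(t,k,n)=S(3,4,8)$, $S(5,6,12)$ or $S(5,8,24)$ on $V$. Let $\Ga$ consist of the $(t+1)$-subsets which lie in no block. Then $|\Ga|=56$, $792$ or $113344$ respectively.
\end{example}

\begin{example}\label{ex:perf}
Let $\C$ be the extended binary Hamming code of length $n=2^m\geq8$, with $\rho=2$, or the extended binary Golay code, with $n=24$ and $\rho=4$. Let $\Ga$ consist of the vectors at distance exactly $\rho$ from $\C$.
\end{example}

\begin{example}\label{ex:form}
Let $m\geq5$ be odd, and let $V$ be the set of the $2^m$ column vectors of odd weight in $\F_2^{m+1}$. Let $\Ga$ consist of the subsets $x\subseteq V$ for which the matrix $\varphi(x)=\sum_{v\in x}vv^{T}$ is non-singular over $\F_2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:ex}}
A code $\Ga$ is an exchange code provided that, for all $x,w\in\Ga$, the set $x+w$ has a perfect matching in $\Phi_x$. Indeed, $w-x$ is then a sum of vectors $y-x$ with $y\in\Ga$ at distance $2$ from $x$, so these vectors generate the cone of $P(\Ga)$ at $x$.

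\medskip\noindent
\emph{Example~\ref{ex:st}.}\quad Here $\Ga$ is the set of bases of the matroid whose hyperplanes are the blocks, so it is an exchange code \cite{GGMS}. The arcs of $P(\Ga)$ are the pairs $(z+a,z+i)$, where $z$ is a $t$-set and $a,i$ are distinct points outside the block containing $z$. The group in Table~\ref{tbl} is $t$-transitive. On the $4$, $6$ or $16$ points outside the block, the stabiliser of $z$ induces $S_4$, ${\rm PGL}(2,5)$ or ${\rm A\Gamma L}(2,4)$ respectively (see \cite[Chapter 6]{DM}). These groups are $2$-transitive, so $P(\Ga)$ is arc-transitive.

The $t+1$ blocks through the $t$-subsets of a codeword $x$ partition $V\setminus x$. So in $\Phi_x$ each point outside $x$ is adjacent to all but one point of $x$, and $\Phi_x$ is connected.

\medskip\noindent
\emph{Example~\ref{ex:perf}.}\quad The code $\C$ has minimum distance $2\rho$, and each vector of odd weight is within distance $\rho-1$ of a unique word of $\C$. Hence, for $x\in\Ga$, the $\rho$-sets of the form $x+\gamma$ with $\gamma\in\C$ partition $V$. The graph $\Phi_x$ is complete multipartite with these parts.

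If $w\in\Ga$, then $x+w$ has even size. No part contains more than half of it, since $w$ is at distance at least $\rho$ from each $\gamma$. So $x+w$ has a perfect matching in $\Phi_x$.

Modulo translations by $\C$, an arc is given by a coset $x+\C$ and an edge of $\Phi_x$. For the Hamming code this means a non-zero syndrome $s\in V=\F_2^m$ and a pair $\{a,b\}$ with $a+b\ne s$, and $\AGL(m,2)$ is transitive on these. For the Golay code it means a sextet and two points in different tetrads, and ${\rm M}_{24}$ is transitive on these because it is $5$-transitive.

\medskip\noindent
\emph{Example~\ref{ex:form}.}\quad Let $x\in\Ga$, $M=\varphi(x)$ and $\beta(u,v)=u^TM^{-1}v$. Let $\one$ be the all-one vector. Since $v^T\one=1$ for $v\in V$, we have $u^TMu=u^TM\one$ for all $u$. Hence $\beta(v,v)=v^T\one$ for all $v$.

Let $U$ be the matrix whose columns are the elements of a set $A\subseteq V$. Then
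\[
\det\varphi(x+A)=\det(M+UU^T)=\det(I+U^TM^{-1}U),
\]
and the last matrix is alternating. The case $|A|=2$ shows that distinct $u,v$ are adjacent in $\Phi_x$ exactly when $\beta(u,v)=1$. In general, if $x+A\in\Ga$ then the Pfaffian is non-zero, so $A$ has a perfect matching in $\Phi_x$.

The group $\Aut(\Ga)$ contains the translations by $\ker\varphi$, and the stabiliser $\AGL(m,2)$ of $V$ in $\GL(m+1,2)$. A non-degenerate symmetric form over $\F_2$ which is not alternating has an orthonormal basis. For $\beta$ such a basis lies in $V$, so $M=hh^T$ for some $h$ preserving $V$. Thus $x$ is in the orbit of the standard basis $x_0=\{e_1,\dots,e_{m+1}\}$. Also every $h$ with $hh^T=I$ is induced on $V$ by an automorphism fixing $x_0$.

These matrices $h$ are transitive on $V$, because $v^\perp$ has odd dimension and so has an orthonormal basis. The vectors $v$ and $v+\one$ are orthonormal, and their orthogonal complement $Y$ is a symplectic space. The points adjacent to $v$ in $\Phi_{x_0}$ are the $v+u$ with $0\ne u\in Y$, and ${\rm Sp}(Y)$ is transitive on them. So $P(\Ga)$ is arc-transitive.

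Each point is equal or adjacent to some $e_j$, and any two of the $e_j$ have a common neighbour. So $\Phi_{x_0}$ is connected. It is not complete, and it contains the triangle $e_1$, $e_1+e_2+e_3$, $e_1+e_4+e_5$.

\medskip
In each example $\Ga$ is a proper subset of an orbit of the group $W$ of Lemma~\ref{lem:refl}. So $P(\Ga)$ is not Wythoffian. Its dimension is the rank of $W$, and its valency is the number of edges of $\Phi_x$. \qed

\section{From edge-transitivity to $2$-homogeneity}\label{sec:red}

We use the following theorem of Shpectorov \cite{Sh}. If the path metric of a finite connected graph embeds isometrically in $\ell_1$, then the graph is an isometric subgraph of a Cartesian product of half-cube graphs and cocktail party graphs.

\subsection{Proof of Theorem~\ref{thm:red}}
Let $P$ be an edge-transitive $0/1$-polytope. Partition its edge vectors as finely as possible into mutually orthogonal classes. Each vertex cone splits accordingly, so each facet normal lies in the span of one class. Thus $P$ is a Cartesian product with one factor for each class. By edge-transitivity the factors are congruent and edge-transitive. They are congruent to faces of $P$, so they are $0/1$-polytopes. We may therefore assume that there is only one class.

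All edges have the same Hamming length $\ell$. Let $x\ne w$ be vertices. Since there is no cancellation, some edge at $x$ has support contained in $x+w$, and following it reduces the distance to $w$ by $\ell$. So Hamming distance is $\ell$ times distance in the graph of $P$, and Shpectorov's theorem applies.

In a product of half-cubes and cross-polytopes with edge length $\sqrt2$, the squared distance between two vertices is twice their distance in the graph. Hence $P$ is similar to the convex hull of some vertices of such a product, and its edges are the pairs at distance $\sqrt2$. As there is only one class of edges, a single factor suffices.

Suppose that this factor is a cross-polytope, and that $P$ uses $j$ antipodal pairs and $j'$ further vertices. If $j=0$ then $P$ is a regular simplex. If $j=1$ then the antipodal pair spans an edge of the wrong length. If $j\geq2$ and $j'>0$, then some edges, but not all, contain a vertex adjacent to all other vertices. So in the only remaining case $P$ is a cross-polytope.

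Thus we may take $P=P(\Ga)$ for an exchange code $\Ga$ with no constant coordinate. We may also assume that $n\geq5$, since the $4$-dimensional half-cube is a cross-polytope. By Lemma~\ref{lem:basic}(b), the partition of $V$ into components of $\Phi_x$ is the same for all $x$. Edges supported in different components are orthogonal, so $\Ga$ is connected.

By Lemma~\ref{lem:refl}, the edge vectors generate a root system of type $A_{n-1}$ or $D_n$. For $n\geq5$ all automorphisms of these systems are induced by signed permutation matrices. So each symmetry of $P$ extends to an isometry of $\R^V$ whose linear part is a signed permutation matrix. This isometry preserves the smallest coordinate box containing $P$, which is the cube. Thus $\Aut(\Ga)$ is transitive on edges.

It remains to show that each pair $\{a,b\}$ of points is the support of an edge. Choose $x$ so that the distance from $a$ to $b$ in $\Phi_x$ is least. Suppose that a shortest path $a,i,v_2,v_3,\dots$ has length at least $2$. By Lemma~\ref{lem:basic}(b), $a,v_2,v_3,\dots$ is a shorter path in $\Phi_{x+a+i}$, a contradiction. \qed

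\subsection{Organising the classification}\label{sub:org}
For the rest of the paper, $\Ga$ is a connected exchange code with $n\geq5$, and $G=\Aut(\Ga)$ is transitive on the edges of $P(\Ga)$. We write $H$ for the $2$-homogeneous, and hence primitive, group induced by $G$ on $V$.

If some $\Phi_x$ is bipartite, then by Lemma~\ref{lem:refl} we may assume that $\Ga$ consists of $r$-sets with $r\leq n/2$. Each $\Phi_x$ then has biparts $x$ and $V\setminus x$. We call this the \emph{bipartite case}. Here $G$ preserves the affine hull of $\Ga$, so it lies in the direct product of $\Sym(V)$ and the group generated by complementation. Hence $|G|$ divides $2|H|$, and $G\leq\Sym(V)$ unless $n=2r$.

\begin{lemma}\label{lem:flags}
Either $G$ is transitive on $\Ga_1$, or we are in the bipartite case and its orbits are the $(r-1)$-sets and the $(r+1)$-sets in $\Ga_1$. If $z\in\Ga_1$ and $\binom{|S(z)|}{2}$ is odd, then $G_z$ is $2$-homogeneous on $S(z)$.
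\end{lemma}

\begin{proof}
Both ends of an edge $\{x,x+a+i\}$ are at distance $1$ from exactly two vectors, $x+a$ and $x+i$. Call an edge together with one of these vectors a \emph{flag}. The flags on $z$ correspond to the $2$-subsets of $S(z)$, and $|S(z)|\geq2$.

Either $G$ is transitive on flags, or it has two orbits and each edge has one flag in each. Suppose that $G$ is intransitive on $\Ga_1$. Then it has two orbits there, and colouring $a$ by the orbit of $x+a$ is a proper $2$-colouring of $\Phi_x$. The first assertion follows, because the graphs $\Phi_x$ and the graph of $P(\Ga)$ are connected. In all cases $G_z$ has either one orbit, or two orbits of equal size, on the flags on $z$.
\end{proof}

We need the following facts about a $2$-homogeneous group $L$ of degree $n$ which does not contain $A_n$. The first is Jordan's theorem, and the second is due to Mar\'oti \cite{Ma}. The others are read from the lists of multiply transitive and multiply homogeneous groups in \cite[Sections 7.7 and 9.4]{DM}.
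\begin{enumerate}
\item[(F1)] $L$ contains no $p$-cycle with $p$ prime and $p\leq n-3$.
\item[(F2)] If $n>24$ then $|L|<n^{1+\lfloor\log_2n\rfloor}$.
\item[(F3)] If $L$ is $t$-homogeneous with $4\leq t\leq n/2$ and $n\geq13$, then $(t,n)$ is $(4,23)$, $(4,24)$, $(4,33)$ or $(5,24)$.
\item[(F4)] If $L$ is $3$-homogeneous and $n=2^m\geq16$, then either $L$ is affine, or $\PSL(2,q)\leq L\leq{\rm PGL}(2,q)$ with $q=n-1$ prime.
\item[(F5)] If $n=32$ then $|L|<3.2\cdot10^8$. For $n\notin\{16,23,24,32\}$ the following bounds hold.
\[
\begin{array}{c|ccccc}
n&14&15\text{--}19&20\text{--}27&28\text{--}62&63\\ \hline
|L|\leq&2184&20160&10^6&1.3\cdot10^7&2.1\cdot10^{10}
\end{array}
\]
\end{enumerate}

\section{The bipartite case}\label{sec:bip}

\begin{proposition}\label{prop:bip}
In the bipartite case, $\Ga$ consists of all $r$-subsets of $V$, or is as in Example~{\rm\ref{ex:st}}.
\end{proposition}

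\begin{proof}
By Lemma~\ref{lem:flags} there are constants $d,d^*$ such that, in each $\Phi_x$, the points of $x$ have valency $d^*$ and the other points have valency $d$. Counting edges gives $rd^*=(n-r)d$. So $d^*\geq d$ and $r$ divides $nd$. The matroid with bases $\Ga$ has all its circuits of size $d+1$, since each circuit is a set $N_x[i]$ with $i\notin x$.

Put $f=r-d$. If $f=0$ then each $\Phi_x$ is complete bipartite, and $\Ga$ contains all $r$-sets. So assume that $f\geq1$. Then $G$ does not contain $A_n$, and hence neither does $H$.

Let $z\in\Ga_1$ be an $(r-1)$-set, so that $|S(z)|=d^*+1$. For $b\in z$, Lemma~\ref{lem:part} gives a partition of $S(z)$ into classes of size $s_b$. It also shows that two points of a codeword $x$ have either no common neighbour in $\Phi_x$ or more than $d^*/2$. So having a common neighbour is a transitive relation on $x$, and by connectedness it holds for all pairs. Thus each $s_b$ is a proper divisor of $d^*+1$.

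Counting paths of length $2$ from $a$ in $\Phi_{z+a}$ gives $\sum_{b\in z}(d^*+1-s_b)=d^*(d-1)$, that is,
\begin{equation}\label{eq:sum}
\sum_{b\in z}(s_b-1)=fd^*.
\end{equation}
Distinct points $a,i\in S(z)$ are separated by $\pi_b$ exactly when $b$ is adjacent to $i$ in $\Phi_{z+a}$. This holds for $d-1$ points $b\in z$. By Lemma~\ref{lem:proj} we have $\sum s_bQ_b=(d-1)I$, and so $s_b\leq d-1$. We substitute the bounds $s_b-1<d^*/2$ and $s_b-1\leq d-2$ in \eqref{eq:sum} to get
\begin{equation}\label{eq:ineq}
f\leq d-2\qquad\text{and}\qquad fd^*\leq(r-1)(d-2).
\end{equation}

\medskip\noindent
{\bf Case $f=1$.}\quad Put $t=d=r-1\geq3$. Every $t$-set $z$ is independent. So the hyperplanes $V\setminus S(z)$ are the blocks of a Steiner system $S(t,k,n)$ with $k=n-d^*-1$, and $\Ga$ consists of the $(t+1)$-sets lying in no block. Put $\rho=k-t+1$. The equation $rd^*=(n-r)d$ gives $n=(t+1)\rho$ and $d^*=(\rho-1)t$. By \eqref{eq:ineq}, $2\leq\rho\leq t-1$.

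Suppose that $\rho\geq3$. Then $t\geq4$, $n\geq15$ and $n\neq2r$. So $H=G$ is $t$-homogeneous by Lemma~\ref{lem:flags}. As $t+1$ divides $n$, (F3) gives $(t,k,n)=(5,8,24)$.

Suppose that $\rho=2$, so that $n=2t+2$. If $n\notin\{8,12\}$, then there is a prime $p$ with $n/2+1<p<n-2$. For $n=10,14,16$ take $p=7,11,11$. For $n\geq18$ the interval $(n/2,n]$ contains at least three primes \cite{Ra}, and only $n/2+1$ and $n-1$ can be unsuitable. This prime divides the number $\binom nt\binom{d^*+1}{2}$ of edges, and hence divides $|H|$. So $H$ contains a $p$-cycle, contrary to (F1). Thus $(t,k,n)=(3,4,8)$ or $(5,6,12)$.

The Steiner systems with these three sets of parameters are unique, so $\Ga$ is as in Example~\ref{ex:st}.

\medskip\noindent
{\bf Case $f\geq2$.}\quad We derive a contradiction. The argument which showed that $s_b$ is a proper divisor of $d^*+1$ applies equally to the $(r+1)$-sets in $\Ga_1$, where it yields proper divisors of $d+1$. If $d+1$ were prime, all points outside $x$ would have the same neighbours in $\Phi_x$, and $f$ would be $0$. Since $d\geq4$ by \eqref{eq:ineq}, we have $d=5$ or $d\geq7$. Also $n\geq2r\geq14$.

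By \eqref{eq:ineq},
\[
n=r+\frac{rd^*}{d}\leq r+\frac{r(r-1)(d-2)}{fd},\qquad\text{where }r=d+f.
\]
The right side is convex in $f$. Its values at $f=2$ and $f=d-2$ are $d(d+3)/2-2/d$ and $6d-12+6/d$. Therefore
\begin{equation}\label{eq:n}
n<d(d+3)/2 .
\end{equation}

Every $d$-set is independent. An independent $j$-set with $j<r$ lies in an $(r-1)$-set $z\in\Ga_1$. It can be extended by any further point of $z\cup S(z)$, and so in at least $d+r-j$ ways. Hence there are at least $\frac{n!}{(n-d)!}\cdot\frac{r!}{d!}$ ordered bases, and $|\Ga|\geq\binom nd$. The number of edges is $|\Ga|(n-r)d/2$, and this is at most $2|H|$. Thus
\[
|H|\geq\theta(n,d):=\frac{nd}{8}\binom nd .
\]
Note that $\theta$ increases with $n$, and with $d\leq n/2$.

Suppose that $n\geq64$, and put $j=\lfloor\log_2n\rfloor$. By \eqref{eq:n}, $d\geq10$, and $d>2j$ if $j\geq7$. We claim that $\binom nd\geq n^j$. For $j=6,7$ this follows from $\binom{64}{10}>64^6$ and $\binom{128}{14}>128^7$. For $j\geq8$ we have $n\geq4j^2$, so $\binom{n}{2j}\geq(n/2j)^{2j}\geq n^j$. Hence $|H|>n^{j+1}$, contrary to (F2).

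So $n\leq63$. By \eqref{eq:n}, $d\geq7$ when $n\geq20$. We have
\begin{gather*}
\theta(14,5)>17000,\qquad \theta(15,5)>28000,\qquad \theta(20,7)>10^6,\\
\theta(28,7)>2\cdot10^7,\qquad\theta(63,7)>3\cdot10^{10}.
\end{gather*}
Thus $n\in\{16,23,24,32\}$ by (F5). Recall that $r$ divides $nd$ and that $d+2\leq r\leq\min\{2d-2,n/2\}$. This excludes $n=23$. For $n=32$ it forces $d\geq9$, and $\theta(32,9)>10^9$ contradicts (F5).

If $n=16$ then $r=8$ and $d=d^*=5$. The left side of \eqref{eq:sum} is then at most $14$, while the right side is $15$.

If $n=24$ then $r=12$ and $d=d^*\in\{7,8,9\}$. For $d=7$ or $8$, the left side of \eqref{eq:sum} is at most $33$ or $22$, while the right side is $35$ or $32$. For $d=9$, eleven terms from $\{0,1,4\}$ have sum $27$, so exactly six of the $s_b$ equal $5$. By Lemma~\ref{lem:flags}, $G_z$ is transitive on the $45$ pairs in $S(z)$. Each pair is then separated by $6\cdot25/45$ of these six partitions, which is not an integer.
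\end{proof}

\section{The non-bipartite case}\label{sec:nonbip}

Now $G$ is transitive on $\Ga_1$, so all the sets $S(z)$ have the same size $g$. Fix $x\in\Ga$ and $a\in V$. Put $z=x+a$, $S=S(z)$ and $Z=V\setminus S$, and write $N[v]$ for $N_x[v]$. Adjacency of points refers to $\Phi_x$ unless we say otherwise. By Lemma~\ref{lem:part}, each $b\in Z$ has $g-s_b$ neighbours in $S$ and $s_b-1$ neighbours in $Z$, where $s_b$ divides $g$. Moreover,
\begin{equation}\label{eq:half}
\text{two non-adjacent points have $0$ or at least $g/2$ common neighbours.}
\end{equation}

Let $Z_1$, $Z_2$ and $Z_3$ consist of the $b\in Z$ with $s_b=1$, with $1<s_b<g$, and with $s_b=g$ respectively. Thus $Z_1$ is the set of \emph{twins} of $a$, meaning the other points with the same neighbours as $a$. By transitivity on $\Ga_1$, the multiset of the numbers $s_b$ does not depend on $x$ or $a$.

\subsection{Extended perfect codes}

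\begin{proposition}\label{prop:perf}
If $Z_2=\emptyset$, then $P(\Ga)$ is a half-cube or $\Ga$ is equivalent to a code in Example~{\rm\ref{ex:perf}}.
\end{proposition}

\begin{proof}
No point of $Z_3$ has a neighbour in $S\cup Z_1$, so $Z_3=\emptyset$. Hence every exchange graph is complete multipartite, with at least three parts, all of size $\rho=n-g+1$. If $\rho=1$ we obtain the half-cube, so let $\rho\geq2$. Define
\[
\C=\{x+A\mid x\in\Ga,\ A\text{ a part of }\Phi_x\}.
\]

Let $\gamma=x+A\in\C$ and $w\in\Ga$. Since $A$ contains no edge of $\Phi_x$, writing $w-x$ in terms of edge vectors shows that at most half of $x+w$ lies in $A$. So $w$ is at distance at least $\rho$ from $\gamma$. Consequently, if $\gamma+A'\in\Ga$ with $|A'|=\rho$, then $A'$ is a part of $\Phi_{\gamma+A'}$. Replacing any point of $A'$ by a point outside $A'$ then gives another codeword. As in \cite[Proposition 3.3]{LP}, connectedness of the Johnson graph shows that $\Ga$ contains the whole sphere of radius $\rho$ about $\gamma$. Thus $\Ga$ is the set of vectors at distance exactly $\rho$ from $\C$. Also $\C$ has minimum distance at least $2\rho$, since otherwise one such sphere would come too close to another word of $\C$.

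Let $O$ be the set of vectors which have parity opposite to that of $\Ga$ and lie within distance $\rho-1$ of $\C$. It contains $\Ga_1$. A vector at distance $1$ from a member of $O$ lies in $\Ga$ or within distance $\rho-2$ of $\C$. In both cases all vectors at distance $1$ from it lie in $O$. So $O$ is a full parity class.

Deleting a coordinate from $\C$ therefore gives a perfect binary $(\rho-1)$-error-correcting code with at least three words. For such a code, either $\rho=4$ and it is equivalent to the Golay code, or $\rho=2$ and $n=2^m$. For $n=8$ it is equivalent to the Hamming code (see \cite[Chapters 6 and 20]{MS}). So we may assume that $\rho=2$ and $n=2^m\geq16$.

The group $G$ preserves $\C$, and each member of $\Ga_1$ is uniquely of the form $\gamma+b$ with $\gamma\in\C$ and $b\in V$. So $G$ is transitive on $\C$, and the group $H_\gamma$ induced by $G_\gamma$ is transitive on $V$. We have $S(\gamma+b)=V\setminus\{b\}$, and $\binom{n-1}{2}$ is odd. By Lemma~\ref{lem:flags}, $H_\gamma$ is $3$-homogeneous. It preserves the Steiner quadruple system
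\[
\mathcal D_\gamma=\{A\subseteq V\mid |A|=4,\ \gamma+A\in\C\},
\]
so it does not contain $A_n$. The index $|H:H_\gamma|$ divides $|\C|$, which is a power of $2$. If $H$ contained $A_n$, then $H_\gamma$ would contain a $3$-cycle, contrary to (F1). So (F4) applies to both $H$ and $H_\gamma$.

Suppose that $H$ has socle $\PSL(2,q)$, where $q=n-1\geq31$. A non-trivial representation of this simple group in characteristic $2$ has degree at least $(q-1)/2>m+3$, as one sees by restricting it to a point stabiliser. Let $T\leq\F_2^V$ be the group of translations in $G$. The polytope has $2^{n-3}(n-1)(n-2)$ edges and $|H|\leq n(n-1)(n-2)$, so $T$ has codimension at most $m+3$. Thus $\PSL(2,q)$ acts trivially on $\F_2^V/T$, and $T$ contains all even subsets. This is impossible, since $T$ preserves $\C$.

Hence $H$ is affine, with socle $E$ say. Since $H_\gamma$ acts irreducibly on $E$, either $E\leq H_\gamma$ or $E\cap H_\gamma=1$. In the second case $H_\gamma$ is isomorphic to an irreducible subgroup of $\GL(m,2)$. It then has no non-trivial normal $2$-subgroup, and by the degree bound it does not contain $\PSL(2,n-1)$. This contradicts (F4), so $E\leq H_\gamma$.

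The number $n(n-1)(n-2)/24$ of blocks of $\mathcal D_\gamma$ is not divisible by $n/2$. So some block has a stabiliser of order at least $4$ in $E$, and is an affine plane. As $H_\gamma$ is transitive on blocks, $\mathcal D_\gamma$ is the set of all affine planes. This holds for every $\gamma\in\C$. The planes span the extended Hamming code, so $\C$ is a coset of that code.
\end{proof}

\subsection{Symmetric forms}
We first determine the parameters of the exchange graph.

\begin{lemma}\label{lem:taylor}
If $Z_2\neq\emptyset$, then $n=2g\geq12$. Each point $v$ has a unique \emph{antipode} $\bar v$ with $N[\bar v]=V\setminus N[v]$, and $|N[u]\cap N[v]|=g/2$ for $u\notin\{v,\bar v\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: two identities.}\quad Let $i\in S\setminus\{a\}$. The points $b\in Z$ for which $\pi_b$ separates $a$ and $i$ are those of $N[i]\setminus N[a]$. Let $\tau$ be their number, and let $\sigma$ be the sum of the corresponding $s_b$. These numbers depend only on the flag $(z,\{a,i\})$.

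Clearly $\tau$ is the same for both flags on an edge, so it is constant. Thus the closed neighbourhoods of adjacent points meet in $g-\tau$ points, and
\[
\sum_{b\in N[i]}|N[b]\cap N[a]|=g+(g-\tau-1)(g-\tau)+\tau g-\sigma .
\]
The left side is symmetric in $a$ and $i$. So $\sigma$ is also the same for both flags on an edge, and is constant.

We apply Lemma~\ref{lem:proj} with weights $1$ and with weights $s_b$. Since $Q_b=I$ for $b\in Z_1$ and $Q_b=0$ for $b\in Z_3$, we obtain
\begin{equation}\label{eq:two}
\sum_{b\in Z_2}s_bQ_b=\tau'I,\qquad\sum_{b\in Z_2}s_b^2Q_b=\sigma'I,
\end{equation}
where $\tau'=\tau-|Z_1|$ and $\sigma'=\sigma-|Z_1|$.

\medskip\noindent
\emph{Step 2: each edge of $\Phi_x$ lies in a triangle.}\quad Each edge lies in $g-\tau-2$ triangles. If this number were $0$, then by \eqref{eq:half} having a common neighbour would be a transitive relation. Going round an odd cycle would then give two adjacent points with a common neighbour, a contradiction.

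\medskip\noindent
\emph{Step 3: all neighbours of a point of $Z_3$ lie in $Z_2$.}\quad Let $c\in Z_3$. It has no neighbour in $S\cup Z_1$. Suppose that it has a neighbour $b\in Z_2$. Then
\begin{equation}\label{eq:z3}
\tau=|N[b]\setminus N[c]|\geq g-s_b\geq g/2.
\end{equation}
Apply \eqref{eq:half} to $c$ and a neighbour of $b$ in $S$. This shows that $c$ has at least $g/2$ neighbours in $Z_2$.

Suppose that $c$ also has a neighbour $c'\in Z_3$. A neighbour $j\in Z_2$ of $c$ has fewer than $g/2$ neighbours in $Z$. So $j$ and $c'$ have at least one, but fewer than $g/2$, common neighbours, and by \eqref{eq:half} they are adjacent. Then $|N[c]\cap N[c']|>g/2$, contrary to \eqref{eq:z3}.

It follows that the points of $Z_3$ with no neighbour in $Z_2$ form a union of components of $\Phi_x$. So there are none, and the step is complete.

\medskip\noindent
\emph{Step 4: $Z_1=\emptyset$, and $s_b=\tau$ for all $b\in Z_2$.}\quad Each $b\in Z_2$ has a neighbour in $Z$. By Steps 2 and 3 it has a neighbour $c$ in $Z_2$. Then
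\[
\tau=|\pi_c(a)\setminus\pi_b(a)|+|K_b\setminus K_c|<s_b+s_c .
\]
Let $s$ and $s'$ be the least and greatest values of $s_b$ on $Z_2$. Choosing $b$ with $s_b=s$ gives $\tau'\leq\tau<s+s'$. By \eqref{eq:two},
\[
\sum_{b\in Z_2} s_b(s'-s_b)Q_b=(s'\tau'-\sigma')I,\qquad
\sum_{b\in Z_2} s_b(s_b-s)Q_b=(\sigma'-s\tau')I.
\]
All the terms are positive semidefinite, and each $Q_b$ is a non-zero projection. Hence $s'\tau'-\sigma'\geq s(s'-s)$ and $\sigma'-s\tau'\geq s'(s'-s)$. Adding these gives $(s'-s)(\tau'-s-s')\geq0$, so $s'=s$.

Taking traces in \eqref{eq:two} gives
\begin{equation}\label{eq:trace}
|Z_2|(g-s)=\tau'(g-1).
\end{equation}
As $s$ divides $g$, it divides $\tau'$. Since $0<\tau'<2s$, we have $\tau'=s$. So the $Q_b$ with $b\in Z_2$ have sum $I$, and their images are mutually orthogonal. In particular, no two of these partitions $\pi_b$ have a class in common.

If $Z_1\neq\emptyset$, then every point has a twin. A twin $b'$ of $b\in Z_2$ lies in $Z_2$ and satisfies $\pi_{b'}(a)=\pi_b(a)$, which we have just excluded. Thus there are no twins, and $\tau=s$.

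\medskip\noindent
\emph{Step 5: conclusion.}\quad Suppose that $Z_3=\emptyset$. Let $M$ be the sum of $I$ and the adjacency matrix of $\Phi_x$. Then $M^2=sI+(g-s)J$, so $M$ has the eigenvalue $g$ once and its other eigenvalues are $\pm\sqrt s$. Its trace is $n$, so $s$ divides $(n-g)^2=|Z_2|^2$. But $|Z_2|$ divides $g-1$ by \eqref{eq:trace}, while $s>1$ divides $g$. This is a contradiction.

So $Z_3\neq\emptyset$, and \eqref{eq:z3} gives $s=g/2$. By \eqref{eq:trace}, $|Z_2|=g-1$. Each point of $Z_3$ is therefore adjacent to exactly the points of $Z_2$. As there are no twins, $|Z_3|=1$ and $n=2g$. Finally, $g/2-2\geq1$ by Step 2.
\end{proof}

\begin{proposition}\label{prop:form}
If $Z_2\neq\emptyset$, then $\Ga$ is equivalent to a code in Example~{\rm\ref{ex:form}}.
\end{proposition}

\begin{proof}
Let $\cR=\{N[v]\mid v\in V\}\subseteq\F_2^V$. By Lemma~\ref{lem:taylor}, $\cR$ has $2g$ members and is closed under complementation. Each member contains exactly one point of each antipodal pair.

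Let $i$ be adjacent to $a$. Put $y=x+a+i$, $B=N[i]\setminus N[a]$ and $B'=N[a]\setminus N[i]$. For $b\in B$ the partition $\pi_b$ has two classes, and it separates $a$ from $i$. So Lemma~\ref{lem:part} and symmetry give
\begin{equation}\label{eq:pivot}
N_y[b]=N[b]+N[a]\quad(b\in B),\qquad N_y[c]=N[c]+N[i]\quad(c\in B').
\end{equation}

\medskip\noindent
\emph{The graph $\Phi_x$.}\quad Lemma~\ref{lem:taylor} applies also to $\Phi_y$. By Lemma~\ref{lem:basic}(b), the antipodal map of $\Phi_y$ interchanges $B$ and $B'$. Put $\delta=N[a]+N[i]$. It follows from \eqref{eq:pivot} that $N[v]+\delta\in\cR$ for all $v\in B\cup B'$, and this holds also for $v=a$. Hence
\[
|\cR\cap(\cR+\delta)|>g=|\cR|/2.
\]
The edge $\{a,i\}$ was arbitrary and $\cR$ is closed under complementation, so this inequality holds for every $\delta$ in $D=\cR+\cR$. Thus, for $\delta,\delta'\in D$, some $R\in\cR$ has both $R+\delta$ and $R+\delta'$ in $\cR$. So $\delta+\delta'\in D$, and $D$ is a subspace.

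The members of $D$ are unions of antipodal pairs, and have size $0$, $g$ or $2g$. Taken up to complementation, they give mutually orthogonal $\pm1$-vectors of length $g$. Therefore $|D|\leq2g$, and $\cR$ is a coset of $D$. In particular $n=2^m$ for some $m\geq4$.

Now regard the matrix $M$ with columns $N[v]$ as a matrix over $\F_2$. Its column space is $D\cup\cR$, of dimension $m+1$. This space carries the non-degenerate symmetric form $\beta(Mu,Mw)=u^TMw$. The linear function $R\mapsto\beta(R,R)$ is $1$ on $\cR$ and $0$ on $D$. An orthonormal basis therefore identifies $V$ with the set of vectors of odd weight in $\F_2^{m+1}$, and distinct $u,v$ are adjacent exactly when $u^Tv=1$. If $m$ were even, $\one$ would be a point adjacent to all other points. So $m$ is odd, $m\geq5$, and $\Phi_x$ is the graph $\Phi_{x_0}$ of Example~\ref{ex:form}.

\medskip\noindent
\emph{The code.}\quad We claim that $\Phi_x$ and the edge $\{a,i\}$ determine $\Phi_y$. Let $U$ be the set of common neighbours of $a$ and $i$, and put $U'=V\setminus(N[a]\cup N[i])$. For $v\notin U$, the set $N_y[v]$ is given by \eqref{eq:pivot} or by Lemma~\ref{lem:basic}(b). So only the edges inside $U$ remain to be found.

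Let $u\in U$. Its antipode in $\Phi_y$ lies in $U'$, where closed neighbourhoods are unchanged. Hence $N_y[u]\in\cR$, and so $N_y[u]$ contains exactly one point of each antipodal pair of $\Phi_x$. The antipodes in $\Phi_x$ of the points of $U$ lie in $U'$. Thus $N_y[u]\cap U$ is determined by the known set $N_y[u]\cap U'$, and the claim is proved.

Since the graph of $P(\Ga)$ is connected, $\Ga$ is determined by $x$ and $\Phi_x$. The code of Example~\ref{ex:form} satisfies the same hypotheses and has the same exchange graph at $x_0$. So $\Ga$ is a translate of it.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:main}.}\quad By Theorem~\ref{thm:red} and Propositions~\ref{prop:bip}, \ref{prop:perf} and~\ref{prop:form}, every edge-transitive $0/1$-polytope is on the list. Conversely, hypersimplices, half-cubes and cross-polytopes are arc-transitive, and so are the polytopes in Table~\ref{tbl}, by Theorem~\ref{thm:ex}. A cross-polytope is a $0/1$-polytope, as one sees by taking some rows of a Hadamard matrix together with their negatives. Both properties pass to Cartesian powers. \qed

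\begin{thebibliography}{99}

\bibitem{BGW} A. V. Borovik, I. M. Gelfand and N. White, \emph{Coxeter Matroids}, Birkh\"auser, 2003.

\bibitem{Bo} A. Bouchet, Greedy algorithm and symmetric matroids, \emph{Math. Programming} 38 (1987), 147--159.

\bibitem{Bo2} A. Bouchet, Representability of $\Delta$-matroids, in \emph{Combinatorics (Eger, 1987)}, North-Holland, 1988, 167--182.

\bibitem{DPRK} L. E. Danielsen, M. G. Parker, C. Riera and J. G. Knudsen, On graphs and codes preserved by edge local complementation, arXiv:1006.5802.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{GGMS} I. M. Gelfand, R. M. Goresky, R. D. MacPherson and V. V. Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, \emph{Adv. Math.} 63 (1987), 301--316.

\bibitem{Go} C. D. Godsil, Eigenpolytopes of distance regular graphs, \emph{Canad. J. Math.} 50 (1998), 739--755.

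\bibitem{GW} F. G\"oring and M. Winter, The edge-transitive polytopes that are not vertex-transitive, \emph{Ars Math. Contemp.} 23 (2023), \#P2.01.

\bibitem{GS} B. Gr\"unbaum and G. C. Shephard, Edge-transitive planar graphs, \emph{J. Graph Theory} 11 (1987), 141--155.

\bibitem{Li} H. Li, On basis-transitive geometric lattices, \emph{European J. Combin.} 10 (1989), 561--573.

\bibitem{LP} R. A. Liebler and C. E. Praeger, Neighbour-transitive codes in Johnson graphs, \emph{Des. Codes Cryptogr.} 73 (2014), 1--25; arXiv:1311.0113.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{Ma} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Ra} S. Ramanujan, A proof of Bertrand's postulate, \emph{J. Indian Math. Soc.} 11 (1919), 181--182.

\bibitem{Sh} S. V. Shpectorov, On scale embeddings of graphs into hypercubes, \emph{European J. Combin.} 14 (1993), 117--130.

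\bibitem{W1} M. Winter, Eigenpolytopes, spectral polytopes and edge-transitivity, arXiv:2009.02179.

\bibitem{W2} M. Winter, \emph{Spectral Realizations of Symmetric Graphs, Spectral Polytopes and Edge-Transitivity}, Dissertation, Technische Universit\"at Chemnitz, 2021.

\end{thebibliography}

\end{document}
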